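# Deformations of the Lie algebra $L_1$ as algebras of vector fields

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We give a short, self-contained proof of the classification of formal deformations of the Lie algebra $L_1$. We show that every deformation is an algebra of Laurent vector fields, and that in a suitable coordinate it is spanned by $1,f,f',f'',\dots$ for a single series $f$. The classification then comes from comparing a few coefficients of $f$.

Put $e_i=z^{i+1}d/dz$, so that $[e_i,e_j]=(j-i)e_{i+j}$. The $e_i$ with $i\in\mathbb Z$ span the complex Witt algebra $W$, and those with $i\ge1$ span $L_1$. A *formal one-parameter deformation* of $L_1$ is a Lie bracket
$$[g,h]_t=[g,h]+\sum_{k\ge1}\alpha_k(g,h)t^k,\qquad \alpha_k\in{\rm Hom}(\Lambda^2L_1,L_1),$$
on $L_1[[t]]$. Two deformations are *equivalent* if they are related by a $\mathbb C[[t]]$-linear isomorphism congruent to the identity modulo $t$.

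Fialowski [Fi1] found three deformations $[\,,]^r_t$. They are induced by the following embeddings into $W[[t]]$:
$$\begin{aligned}
r=1:&\quad e_i\mapsto e_i+te_{i-1}\ \text{ for all } i;\\
r=2:&\quad e_1\mapsto e_1+te_0,\quad e_i\mapsto e_i\ \text{ for } i\ne1;\\
r=3:&\quad e_2\mapsto e_2+te_0,\quad e_i\mapsto e_i\ \text{ for } i\ne2.
\end{aligned}$$
The first consists of the vector fields divisible by $z(z+t)$, and up to equivalence it depends only on $t^2$. Indeed, translating $z$ by $t/2$ identifies $[\,,]^1_t$ with $[\,,]^0_{t^2/4}$, where
$$[e_i,e_j]^0_t=(j-i)(e_{i+j}-te_{i+j-2})$$
is induced by $e_i\mapsto e_i-te_{i-2}$. So $[\,,]^0$ is the first deformation after a parameter change. The same passage to the square of the parameter is made in [FiFu1, Sections 4 and 6].

**Theorem 1.1.** *Up to equivalence and formal parameter changes, these three are the only formal one-parameter deformations of $L_1$. Precisely, every such deformation is equivalent to $[\,,]^r_{u(t)}$ for some $r\in\{0,2,3\}$ and some $u(t)\in t\mathbb C[[t]]$.*

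The method also gives the other results of [FiFu1]. Following that paper, call a deformation *non-singular* if it is equivalent to $[\,,]'_{u(t)}$ for some deformation $[\,,]'$ whose cocycle $\alpha'_1$ is non-zero in $H^2(L_1;L_1)$. Otherwise call it *singular*.

**Theorem 1.2.** (i) *No two of $[\,,]^0$, $[\,,]^2$, $[\,,]^3$ become equivalent after non-zero parameter changes.*

(ii) *The deformation $[\,,]^2_t$ is singular, whereas $[\,,]^1_t$ and $[\,,]^3_t$ are not.*

(iii) *The base of the miniversal deformation of $L_1$ has three irreducible components, two smooth curves and a cuspidal one, with a common tangent at the origin.*

Theorem 1.1 was announced in [Fi1] and proved by Fialowski and Fuchs in [FiFu1]. Their proof starts from the computation of $H^2(L_1;L_1)$ and $H^3(L_1;L_1)$, which rests on [FeFu], and from Lie and Massey products in this cohomology [Fi2]. It then solves the deformation equation order by order, with a case analysis according to the first non-zero term. A second treatment [FiFu2, Section 8] uses the same cohomology together with a general obstruction theory for miniversal deformations.

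The proof below needs neither $H^*(L_1;L_1)$ nor any products of cochains, and it has no case analysis on orders in $t$. Its only outside ingredient is the textbook theory of regular singular points of linear differential equations.

Several ideas come from earlier work. The module $W$ is used in [FiFu1, Section 5], where the infinitesimal deformations are written as coboundaries of $W$-valued cochains commuting with $e_1$. Our series $f$ is a non-linear version of those cochains, and our relations (12) correspond to those found in Lemma 6.5 of that paper. Petukhov and Sierra [PS, Remark 6.2.3] list the codimension two subalgebras of polynomial vector fields and note that they are deformations of $L_1$.

Our key step is the vanishing of $H^2(L_1;W)$. Since $W$ is a module of tensor densities, this statement belongs to the theory of Feigin and Fuchs [FeFu] (see also [M]). We claim no novelty for the statement, but we prove it directly. The vanishing of $H^1(L_1;W)$, needed only for Theorem 1.2, is proved by Buzaglo [B, Section 1] from the same relation of degree 5 that we use.

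Section 2 fixes notation, and Section 3 contains the vanishing theorem. In Section 4 we attach a series $f$ to every deformation, and in Section 5 we determine the possible series. Both theorems are proved in Section 6.

## 2. Deformations and cochains

We use the coordinate $w=-1/z$ and write $g$ for $g(w)\,d/dw$. Then $e_i=(-w)^{1-i}$ and
$$W=\mathbb C[w,w^{-1}],\qquad L_1=\mathbb C[w^{-1}],\qquad [g,h]=gh'-g'h.$$
In particular $e_1=1$ acts by differentiation. Put $y=w^{-1}$ and $P=w\mathbb C[w]$. Then $1,y,y',y'',\dots$ is a basis of $L_1$, and $W=L_1\oplus P$.

Cochains are arbitrary skew multilinear maps from $L_1$ to $W$. The coboundary of a 1-cochain $\beta$ is
$$\delta\beta(g,h)=[\beta(g),h]+[g,\beta(h)]-\beta([g,h]).$$
A 2-cochain $\gamma$ is a cocycle if
$$\sum_{\rm cyclic}\Big(\gamma([g_1,g_2],g_3)+[\gamma(g_1,g_2),g_3]\Big)=0.\tag{1}$$

Let $A$ be a complete local Noetherian $\mathbb C$-algebra with maximal ideal $\mathfrak m$ and residue field $\mathbb C$. For Theorem 1.1 only $A=\mathbb C[[t]]$ is needed. For a vector space $V$ put $V_A=\varprojlim V\otimes A/\mathfrak m^l$. Maps between such modules are understood to be $A$-linear and continuous. Such a map is bijective if it is bijective modulo $\mathfrak m$.

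A *deformation over $A$* is a Lie $A$-algebra structure on $(L_1)_A$ that reduces to $L_1$ modulo $\mathfrak m$. Equivalence is defined as before. A deformation over $B$ is *miniversal* if every deformation over every $A$ is equivalent to one induced by a homomorphism $B\to A$, and this homomorphism is unique when $\mathfrak m^2=0$.

## 3. Cohomology of $L_1$ with coefficients in $W$

**Theorem 3.1.** $H^1(L_1;W)=H^2(L_1;W)=0$.

Call a 2-cochain $\gamma$ *reduced* if $\gamma(1,\cdot)=0$ and $\gamma(y,y')=0$.

**Lemma 3.2.** *Every 2-cochain differs from a reduced one by a coboundary. Every 1-cocycle has the form ${\rm ad}\,\xi$ with $\xi\in W$.*

*Proof.* The condition $\delta\beta(1,\cdot)=\gamma(1,\cdot)$ is the recursion
$$\beta(h')=\beta(h)'+[\beta(1),h]-\gamma(1,h),\qquad h=y,y',y'',\dots$$
It has a unique solution for any prescribed $\beta(1)$ and $\beta(y)$. So we may assume $\gamma(1,\cdot)=0$.

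Let $V$ be the space of all $\beta$ with $\delta\beta(1,\cdot)=0$ and $\beta(1)\in\mathbb Cy$. It has a basis $\beta_*$, $\beta_m$ $(m\in\mathbb Z)$, where
$$\beta_*(1)=y,\quad\beta_*(y)=0;\qquad \beta_m(1)=0,\quad\beta_m(y)=w^m.$$
By the recursion, $\beta_m$ commutes with differentiation, and $\beta_*$ sends $y',y'',y'''$ to $0,\ w^{-4},\ -8w^{-5}$. Since $[y,y']=-y'''/6$, we get
$$\delta\beta_m(y,y')=\tfrac16(m+2)(m^2+m+6)\,w^{m-3},\qquad \delta\beta_*(y,y')=-\tfrac43\,w^{-5}.$$
Thus the map $V\to W$, $\beta\mapsto\delta\beta(y,y')$, is onto, which proves the first claim. Its kernel is spanned by $\beta_{-2}=-{\rm ad}\,1$. Since $[\xi,1]=-\xi'$, any 1-cocycle can be moved into $V$ by subtracting some ${\rm ad}\,\xi$. This proves the second claim. ∎

It remains to show that a reduced cocycle $\gamma$ is zero. Each homogeneous component of $\gamma$ is again a reduced cocycle, so we may assume that
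$$\gamma(w^i,w^j)\in\mathbb C\,w^{i+j+n-2}$$
for a fixed integer $n$. We shall write (1) as a functional equation in three variables and send one of them to infinity.

Put
$$K(x)=\frac1{1-e^x},\qquad T_{ij}=K(x_i-x_j)\frac{\partial}{\partial x_i}+2K'(x_i-x_j).$$

**Lemma 3.3.** *The cocycle $\gamma$ is determined by a skew-symmetric formal power series*
$$G(x_1,x_2)=e^{nx_2}\psi(x_1-x_2),\qquad\psi(x)=O(x^3),$$
*which satisfies*
$$\sum_{\rm cyclic}(T_{13}+T_{23}-1)\,G(x_1,x_2)=0.\tag{2}$$

*Proof.* Let $s_1,s_2,s_3$ be formal variables, and put
$$D_i=\frac\partial{\partial s_i},\qquad v_i=w+s_i,\qquad Y_i=\frac1{v_i}=\sum_{m\ge0}y^{(m)}\frac{s_i^m}{m!},\qquad\Gamma_{ij}=\gamma(Y_i,Y_j).$$
Identity (1) with $g_3=1$ says that $\gamma(g,h)'=\gamma(g',h)+\gamma(g,h')$. Hence $\partial\Gamma_{12}/\partial w=(D_1+D_2)\Gamma_{12}$, and also $\gamma(y,y'')=0$. The series $\Gamma_{12}$ is homogeneous of degree $n-4$ in $w,s_1,s_2$, so Euler's identity reads
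$$(v_1D_1+v_2D_2)\Gamma_{12}=(n-4)\Gamma_{12}.\tag{3}$$
By partial fractions,
$$[Y_1,Y_2]=\frac{v_2-v_1}{v_1^2v_2^2}=R_{21}Y_2-R_{12}Y_1,\qquad R_{ij}=\frac{1}{s_j-s_i}D_i+\frac2{(s_j-s_i)^2}.$$
Therefore (1), applied to $Y_1,Y_2,Y_3$, becomes
$$\sum_{\rm cyclic}\Big(R_{13}+R_{23}-\frac{D_1+D_2}{v_3}-\frac1{v_3^2}\Big)\Gamma_{12}=0.\tag{4}$$

Now set $w=1$, which loses nothing by homogeneity. Substitute $v_i=e^{x_i}$ and let $G=v_1^2v_2^2\,\Gamma_{12}$. By (3), $G$ has the form $e^{nx_2}\psi(x_1-x_2)$. We have $\psi=O(x^3)$ because $\gamma(y,\cdot)$ vanishes on $y,y',y''$. Finally, for $i=1,2$,
$$v_3^2v_i^2\Big(R_{i3}-\frac{D_i}{v_3}\Big)\circ v_i^{-2}=\frac{v_3}{v_3-v_i}\,v_iD_i+\frac{2v_iv_3}{(v_3-v_i)^2}=T_{i3}.$$
So (4), multiplied by $(v_1v_2v_3)^2$, is (2). ∎

We use two classical facts [CL, Chapter 4]. Consider an equation
$$(\theta^3+p_2\theta^2+p_1\theta+p_0)\psi=0,\qquad\theta=v\,d/dv,$$
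with the $p_j$ holomorphic at $v=0$.

(a) Every formal power series solution converges near $0$.

(b) If the three roots $\rho$ of $\rho^3+p_2(0)\rho^2+p_1(0)\rho+p_0(0)$ are distinct modulo $\mathbb Z$, there is a basis of solutions $v^\rho h_\rho(v)$ with $h_\rho$ holomorphic at $0$.

**Lemma 3.4.** *The series $G$ is zero.*

*Proof.* For a function $\chi$ of one variable put
$$S\chi(x_1,x_2)=(T_{12}-1)\chi(x_1)-(T_{21}-1)\chi(x_2).$$
From $K(x)=-\frac1x+\frac12-\frac x{12}+O(x^3)$ and Taylor's formula we get
$$S\chi(x,x+\varepsilon)=\frac\varepsilon6\,(\chi'''-3\chi''+8\chi')(x)+O(\varepsilon^2).\tag{5}$$
By skew-symmetry, (2) can be written as
$$(T_{13}+T_{23}-1)G(x_1,x_2)+T_{31}G(x_2,x_3)-T_{32}G(x_1,x_3)=S\big(G(\cdot,x_3)\big)(x_1,x_2).\tag{6}$$

First put $(x_1,x_2,x_3)=(x,x+\varepsilon,0)$ and $q(x)=K(-x)$. The first term of (6) is $O(\varepsilon^2)$. The next two are given by
$$T_{3i}G(x_j,x_3)=q(x_i)(n\psi-\psi')(x_j)-2q'(x_i)\psi(x_j).$$
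Comparing the coefficients of $\varepsilon$, we find
$$\tfrac16(\psi'''-3\psi''+8\psi')=-q\psi''+(nq-q')\psi'+(2q''-nq')\psi.\tag{7}$$
The only real singularity of $q$ is a simple pole at $0$. By (a), applied in the variable $x$, the series $\psi$ converges. As a solution of (7), it then extends analytically to all of $\mathbb R$. By analytic continuation after clearing denominators, $G$ remains skew-symmetric and (6) holds for all distinct real $x_1,x_2,x_3$.

In the variable $v=e^x$ we have $d/dx=\theta$ and $q=v/(v-1)$. The coefficients on the right of (7) therefore vanish at $v=0$. So (b) applies, with the roots of $\rho^3-3\rho^2+8\rho$. These are $0$ and $(3\pm\sqrt{-23})/2$, and the last two have positive real part. Hence, for some constant $C$,
$$\psi(x)\to C,\qquad\psi'(x)\to0\qquad(x\to-\infty).$$

Now let $x_3\to-\infty$ in (6). For $i=1,2$, the function $G(x_i,x_3)=-e^{nx_i}\psi(x_3-x_i)$ tends to $-Ce^{nx_i}$, together with its first derivatives. Moreover $K(+\infty)=K'(\pm\infty)=0$ and $K(-\infty)=1$. So the left side of (6) tends to $-G(x_1,x_2)$, and we obtain
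$$G=C\cdot S(e^{nx}).$$
If $n=0$, the right side is zero because $K'$ is even. If $n\ne0$, then (5) and $\psi=O(x^3)$ give $Cn(n^2-3n+8)=0$, so $C=0$. ∎

Theorem 3.1 follows from Lemmas 3.2–3.4.

## 4. A normal form for deformations of $L_1$

Consider an element of $W_A$ of the form
$$f=w^{-1}+a_2w+a_3w^2+a_4w^3+\cdots,\qquad a_k\in\mathfrak m.$$
Let $E_f$ be the closed $A$-span of $1,f,f',f'',\dots$. These elements reduce to a basis of $L_1$, so
$$W_A=E_f\oplus P_A.\tag{8}$$
Call $f$ *admissible* if $E_f$ is a Lie subalgebra. In that case the identification $1\leftrightarrow1$, $f^{(m)}\leftrightarrow y^{(m)}$ makes $E_f$ a deformation of $L_1$.

**Lemma 4.1.** *Every deformation of $L_1$ over $A$ is equivalent to $E_f$ for some admissible $f$.*

*Proof.* Let $[\,,]_A$ be the deformed bracket. We first lift the inclusion $L_1\subset W$ to a homomorphism $\iota:(L_1)_A\to W_A$ by the standard argument (compare [NR]). Suppose that $\iota$ is a homomorphism modulo $\mathfrak m^l$. The defect $\iota[g,h]_A-[\iota g,\iota h]$ defines a 2-cochain with values in $W\otimes\mathfrak m^l/\mathfrak m^{l+1}$. The Jacobi identities for the two brackets show that it satisfies (1). By Theorem 3.1 it equals $\delta\beta$ for some $\beta$. Adding a lift of $\beta$ to $\iota$ gives a homomorphism modulo $\mathfrak m^{l+1}$.

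In the limit, the deformation is identified with a closed subalgebra $E$ such that $W_A=E\oplus P_A$. In particular $E$ contains an element $1+p$ with $p\in\mathfrak mP_A$. Take the new coordinate
$$s=\int_0^w\frac{dw}{1+p}\ \in\ w+\mathfrak mP_A,$$
in which this vector field is $d/ds$. The change of coordinate is an automorphism of $W_A$ congruent to the identity, so we may assume $1\in E$.

The decomposition $W_A=E\oplus P_A$ still holds, and it gives an element $f\in E$ with $f-w^{-1}\in\mathfrak mP_A$. Then $E$ contains $[1,f]=f'$ and all higher derivatives. Thus $E_f\subset E$. Both are complements of $P_A$, so they are equal. ∎

We now apply this change of coordinate to the three deformations.

For $r=3$ no change is needed, and $f=-(e_2+te_0)=w^{-1}+tw$.

For $r=0$ we have $1+p=1-tw^2$, so $w=\tanh(\sqrt t\,s)/\sqrt t$. The field $-(e_2-te_0)$ equals $w^{-1}d/ds$. Hence $f(s)=\sqrt t\coth(\sqrt t\,s)$.

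For $r=2$ we have $1+p=1-tw=e^{-ts}$. The field $-e_2$ equals $\big(\frac1w+\frac t{1-tw}\big)d/ds$. Removing the constant term gives
$$f(s)=\frac t{1-e^{-ts}}+te^{ts}-\frac{3t}2.$$

The first coefficients of these series are:
$$\begin{array}{c|ccc}
 &a_2&a_3&a_4\\ \hline
r=3&t&0&0\\
r=0&t/3&0&-t^2/45\\
r=2&13t^2/12&t^3/2&119t^4/720
\end{array}\tag{9}$$

## 5. The admissible series

By (8), an element of $E_f$ with no negative powers of $w$ is a constant. We apply this remark to two brackets. Both are expanded by the formula
$$[h,h']=\frac12\sum_{i,j}\big((i-j)^2-i-j\big)h_ih_j\,w^{i+j-2}\qquad\text{for }h=\sum h_iw^i.$$

**Lemma 5.1.** *An admissible series is determined by $a_2,a_3,a_4$.*

*Proof.* The polar part of $[f,f']$ is $w^{-4}+4a_2w^{-2}+8a_3w^{-1}$. Hence
$$6[f,f']+f'''+24a_2f'-48a_3f$$
is a constant. For $k\ge5$, its coefficient of $w^{k-4}$ gives
$$(k+1)(k^2-k+6)\,a_k=48a_3a_{k-3}-24(k-3)a_2a_{k-2}-3\sum_{\substack{i+j=k\\ i,j\ge2}}\big((i-j)^2-k+2\big)a_ia_j.\tag{10}$$
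This determines $a_5,a_6,\dots$ in turn. ∎

**Lemma 5.2.** *If $A$ is a domain and $f$ is admissible, then $(a_2,a_3,a_4)$ satisfies the equations of one of the curves*
$$\begin{aligned}
C_3:&\quad a_3=0,\quad a_4=0;\\
C_0:&\quad a_3=0,\quad 5a_4=-a_2^2;\\
C_2:&\quad 2197a_3^2=432a_2^3,\quad 845a_4=119a_2^2.
\end{aligned}$$

*Proof.* The first five cases of (10) are
$$\begin{aligned}
13a_5&=a_2a_3,\\
21a_6&=5a_3^2-6a_2a_4,\\
16a_7&=3a_3a_4-5a_2a_5,\\
93a_8&=3a_4^2+10a_3a_5-30a_2a_6,\\
65a_9&=3a_3a_6+3a_4a_5-21a_2a_7.
\end{aligned}$$
Put $h=f'-a_2\in E_f$. The polar part of $[h,h']$ is $2w^{-6}-20a_3w^{-3}-48a_4w^{-2}-96a_5w^{-1}$. Hence
$$[h,h']+\tfrac1{60}f^{(5)}+10a_3f''-48a_4f'+96a_5f$$
is a constant. Its coefficients of $w,w^2,w^3$, divided by $24,54,16$ respectively, give
$$11a_7=4a_2a_5-2a_3a_4,\qquad 7a_8=4a_3a_5-3a_4^2,\qquad 31a_9=15a_3a_6-9a_4a_5.\tag{11}$$
Equating the two expressions for $a_7$, and the two for $a_8$, we get
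$$65a_3a_4=119a_2a_5,\qquad150a_4^2=151a_3a_5+105a_2a_6.$$
After substituting $a_5$ and $a_6$, these become
$$a_3(845a_4-119a_2^2)=0,\qquad 238a_2a_3^2=195a_4(a_2^2+5a_4).\tag{12}$$

If $a_3=0$, the second equation gives $C_3$ or $C_0$.

Let $a_3\ne0$, so that $845a_4=119a_2^2$. If $a_2$ were zero, then $a_4=0$, and the two expressions for $a_9$ would force $0=a_3a_6=\frac5{21}a_3^3$. So $a_2\ne0$. Substituting $a_4$ in the second equation of (12) and cancelling $a_2$ gives $2197a_3^2=432a_2^3$. ∎

## 6. Proofs of Theorems 1.1 and 1.2

*Proof of Theorem 1.1.* By Lemma 4.1, the deformation is equivalent to some $E_f$ over $\mathbb C[[t]]$. By Lemma 5.2, the triple $(a_2,a_3,a_4)$ lies on one of the curves $C_r$. Define $u\in t\mathbb C[[t]]$ as follows.

- On $C_3$, put $u=a_2$.
- On $C_0$, put $u=3a_2$.
- On $C_2$ we may assume $a_2\ne0$, since otherwise the triple is zero. Put $u=13a_3/(6a_2)\in\mathbb C((t))$. Then $u^2=12a_2/13$, so $u\in t\mathbb C[[t]]$.

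In each case $(a_2,a_3,a_4)$ is row $r$ of (9) with $u$ in place of $t$. By Lemma 5.1, $f$ is the series found in Section 4 for $[\,,]^r$, with the same substitution. Thus the deformation is equivalent to $[\,,]^r_{u(t)}$. ∎

For Theorem 1.2 we need to know how far a deformation determines $f$.

**Lemma 6.1.** *If the deformations $E_f$ and $E_{\tilde f}$ over $A$ are equivalent, then there is $\lambda\in1+\mathfrak m$ with $a_k=\lambda^k\tilde a_k$ for all $k$.*

*Proof.* Let $\varphi:E_f\to E_{\tilde f}$ be an equivalence congruent modulo $\mathfrak m^l$ to the inclusion $E_f\subset W_A$. Every equivalence has this property for $l=1$. Since $\varphi(f)-\tilde f\in E_{\tilde f}$ and $f-\tilde f\in P_A$, the decomposition (8) gives $f\equiv\tilde f$ modulo $\mathfrak m^l$.

The difference $\varphi-{\rm id}$ defines a 1-cocycle with values in $W\otimes\mathfrak m^l/\mathfrak m^{l+1}$. By Theorem 3.1 it equals ${\rm ad}\,\xi$ for some $\xi$. Since $\varphi(1)-1\in E_{\tilde f}$, the derivative $\xi'$ has no positive powers of $w$. So $\xi$ is represented by $\mu w+\eta$ with $\mu\in\mathfrak m^l$ and $\eta\in\mathfrak m^lE_f$.

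Replace $\varphi$ by $e^{-\mu\,{\rm ad}\,w}\circ\varphi\circ e^{-{\rm ad}\,\eta}$. The new map is congruent to the inclusion modulo $\mathfrak m^{l+1}$. Since $[w,w^j]=(j-1)w^j$, its image corresponds to the series with coefficients $e^{-k\mu}\tilde a_k$. Iterate, and let $\lambda$ be the convergent product of the factors $e^{-\mu}$. ∎

*Proof of Theorem 1.2.* (i) By Lemma 6.1, the vanishing of $a_3$ and the vanishing of $a_4$ are invariants of equivalence. They distinguish the rows of (9), also after a non-zero substitution.

(ii) The cocycle $\alpha_1$ of a deformation $E_f$ is a coboundary exactly when $E_f$ is trivial modulo $t^2$. By Lemmas 5.1 and 6.1 over $\mathbb C[t]/(t^2)$, this happens exactly when $t^2$ divides $a_2,a_3,a_4$. Hence $[\,,]^3_t$ and $[\,,]^0_t$ are non-singular. So is $[\,,]^1_t$, being equivalent to $[\,,]^0_{t^2/4}$.

Suppose that $[\,,]^2_t$ is equivalent to the result of substituting $u(t)$ into some $E_f$. By Lemma 6.1 and (9), $a_k(u(t))$ has order $k$ for $k=2,3,4$. The order of $u$ divides both 2 and 3, so it is 1. Then $a_2,a_3,a_4$ have orders $2,3,4$, and the cocycle $\alpha_1$ of $E_f$ is a coboundary. In view of Lemma 4.1, $[\,,]^2_t$ is singular.

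(iii) Let $B=\mathbb C[[a_2,a_3,a_4]]$ and define $a_5,a_6,\dots$ by (10). Give $a_2,a_3,a_4$ the weights $2,3,4$. Then $a_k$ is homogeneous of weight $k$, so we obtain an element $f\in W_B$. Let $I$ be the ideal generated by the coefficients of the $P_B$-components, in (8), of all the brackets $[f^{(i)},f^{(j)}]$.

A homomorphism $B\to A$ takes $f$ to an admissible series exactly when it annihilates $I$. By Lemmas 4.1 and 5.1, every deformation is therefore equivalent to one induced from $E_f$ over $B/I$. If $\mathfrak m^2=0$, the inducing homomorphism is unique by Lemma 6.1, because $1+\mathfrak m$ then acts trivially on $\mathfrak m$. So $E_f$ over $B/I$ is miniversal.

Apply Lemma 5.2 to $B/\mathfrak p$ for the primes $\mathfrak p\supset I$. It shows that the zero set of $I$ lies in $C_3\cup C_0\cup C_2$. The rows of (9) parametrize these curves, so equality holds. The curves $C_3$ and $C_0$ are smooth, $C_2$ has a cusp, and all three are tangent to the $a_2$-axis. ∎
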